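\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\EE{\mathcal E}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\NN{\mathcal N}
\def\JJ{\mathcal P}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\DB{\underline\Omega}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The codimension of strict higher Du Bois singularities}
\author{Claude}
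\date{Autonomous unpublished manuscript}

\begin{abstract}
  A complex variety is strict \(k\)-Du Bois if its K\"ahler \(p\)-forms agree
  with the \(p\)-th Du Bois complex for all \(p\le k\).
  We prove that such a variety is regular in codimension \(2k\) and that these
  sheaves of forms are reflexive. The codimension bound was known for local complete intersections.
  We also exhibit examples with \(k=2\), \(3\) and \(4\) that are not local complete intersections.
  The proof of the bound combines duality with a depth estimate for K\"ahler forms.
\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a complex variety, that is, a reduced separated scheme of finite type over \(\C\).
If \(X\) is singular, then the role that the sheaves \(\Omega^p_X\) of K\"ahler forms play in Hodge theory
is taken over by the Du Bois complexes \(\DB^p_X\) \cite{DB}. There are comparison maps
\begin{equation}
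  \label{eq:comparison}
  \Omega^p_X\longrightarrow\DB^p_X,
\end{equation}
and \(X\) is called \emph{strict \(k\)-Du Bois} if they are quasi-isomorphisms for \(0\le p\le k\).
For \(k=0\) one recovers Du Bois singularities.
The higher conditions go back to \cite{MOPW} and \cite{JKSY}; the word `strict' was added in \cite{SVV}.

For local complete intersections these conditions are well understood.
They imply, for example, that part of the Hodge diamond is constant in flat proper families \cite[Thm.~1.2]{FL}.
This application rests on the following result.

\begin{theorem}[Musta\c t\u a--Popa]
  \label{thm:lci}
  Let \(k\ge1\), and let \(X\) be a strict \(k\)-Du Bois local complete intersection.
  Then \(X\) is normal and regular in codimension \(2k\), and \(\Omega^p_X\) is reflexive for \(p\le k\).
\end{theorem}

See \cite{MP} and \cite[Thm.~3.8]{FL}.
The bound is attained by the ordinary double point of dimension \(2k+1\).

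Friedman and Laza expect that the same bound holds for all varieties,
see the discussion preceding \cite[Thm.~3.8]{FL}.
The proof of Theorem~\ref{thm:lci} does not extend, as it depends on the conormal sheaf being locally free.
Shen--Venkatesh--Vo therefore developed the general theory with a different definition \cite[Def.~1.2]{SVV}.
They call a seminormal variety \emph{\(k\)-Du Bois} if it is regular in codimension \(2k\) and
if \(\DB^p_X\) is a reflexive sheaf in degree \(0\) for all \(p\le k\).
Here the codimension bound and reflexivity are axioms.
Reflexivity is known to hold for rational singularities \cite[Rem.~2.5]{SVV}
and under weaker vanishing assumptions \cite{AH}; see also \cite{Tighe}.
Our main result shows that the expectation of Friedman and Laza is correct.

\begin{theorem}
  \label{thm:main}
  Let \(k\ge1\), and let \(X\) be any strict \(k\)-Du Bois variety.
  Then \(X\) is normal and regular in codimension \(2k\), and \(\Omega^p_X\) is reflexive for \(p\le k\).
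\end{theorem}

\begin{corollary}
  Strict \(k\)-Du Bois varieties are \(k\)-Du Bois in the sense of Shen--Venkatesh--Vo.
  An \(n\)-dimensional variety is smooth if and only if \eqref{eq:comparison}
  is a quasi-isomorphism for all \(p\le\lceil n/2\rceil\).
\end{corollary}

Varieties covered by Theorem~\ref{thm:main}, but not by Theorem~\ref{thm:lci}, have been hard to come by.
Singular Veronese cones are never strict \(1\)-Du Bois \cite{GR}, \cite[Ex.~5.1]{SVV},
and neither is any other finite quotient singularity \cite[Cor.~1.8]{SS}.
The first examples were found very recently by Kim--Perlman--Raychaudhury \cite{KPR} among determinantal varieties.
They are strict \(1\)-Du Bois, but not strict \(2\)-Du Bois.
To our knowledge, the following are the first examples with \(k\ge2\).

\begin{theorem}
  \label{thm:examples}
  Let \(X_2\), \(X_3\) and \(X_4\) be the affine cones over the Grassmannian \(\mathrm{Gr}(2,5)\subset\PP^9\),
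  the spinor tenfold in \(\PP^{15}\) and the Cayley plane in \(\PP^{26}\), respectively.
  Then \(X_k\) is strict \(k\)-Du Bois and strict \((k-1)\)-rational, but not a local complete intersection.
\end{theorem}

The definition of strict \(k\)-rational singularities is recalled in Section~\ref{sec:examples}.
They are strict \(k\)-Du Bois \cite[Cor.~C]{SVV}, hence of codimension at least \(2k+1\) by Theorem~\ref{thm:main}.
The bound conjectured in \cite[Sec.~3]{FL} is \(2k+2\);
it holds for local complete intersections by Chen--Dirks--Musta\c t\u a \cite[Cor.~1.3]{CDM}.
We can exclude the one remaining value in the presence of a grading.

\begin{theorem}
  \label{thm:rational}
  Let \(X\) be the spectrum of a positively graded \(\C\)-algebra, with an isolated singular point at the vertex.
  If \(X\) is strict \(k\)-rational, then \(\dim X\ge2k+2\).
\end{theorem}

We have not been able to remove the grading from Theorem~\ref{thm:rational},
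nor do we know whether examples as in Theorem~\ref{thm:examples} exist for \(k\ge5\).

Our substitute for the complete intersection hypothesis is a lower bound for the depth of K\"ahler forms.

\begin{theorem}
  \label{thm:depth}
  Let \(X\) be strict \(k\)-Du Bois, let \(o\in X\) be a closed point of embedding dimension \(N\), and let \(1\le p\le k\).
  Then \(\depth_o\Omega^p_X\ge p\). If \(2p<N\), then \(\depth_o\Omega^p_X\ge p+1\).
\end{theorem}

At an isolated singularity of dimension at most \(2k\), the forms of middle degree therefore have depth above half the dimension.
Duality then forces them to be free over a Noether normalization.
This principle is familiar from Hartshorne--Ogus \cite{HO}
and, for syzygies in equivariant cohomology, from Allday--Franz--Puppe \cite[Cor.~1.4]{AFP}.
We finally show that freeness is incompatible with the quadratic terms of the equations of \(X\).

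Section~\ref{sec:depth} contains the proof of Theorem~\ref{thm:depth}, together with normality and reflexivity.
We complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:codim}.
Theorems~\ref{thm:examples} and~\ref{thm:rational} are the subject of Sections~\ref{sec:examples} and~\ref{sec:rational}.

\section{A depth estimate for K\"ahler forms}
\label{sec:depth}

We use the following properties of Du Bois complexes, see \cite[Sec.~7.3]{PS} and \cite{HJ}.
The complex \(\DB^p_X\) has no cohomology in negative degrees.
It is contravariant in \(X\), compatibly with \eqref{eq:comparison}.
The sheaf \(\HH^0\DB^p_X\) is torsion-free: a section vanishing on a dense open subset is zero.
For \(p=0\) it is the structure sheaf of the seminormalization \cite{Saito}.
If \(\pi\colon X'\to X\) is the blow-up of a closed point and \(E\) the reduced exceptional divisor,
then for \(p\ge1\) there is a distinguished triangle
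\begin{equation}
  \label{eq:triangle}
  \DB^p_X\longrightarrow R\pi_*\DB^p_{X'}\longrightarrow R\pi_*\DB^p_E\overset{+1}\longrightarrow.
\end{equation}
If \(X\) is affine and strict \(k\)-Du Bois, then so is a general hyperplane section \(H\),
and for \(1\le p\le k\) there is an exact sequence
\begin{equation}
  \label{eq:hyperplane}
  0\longrightarrow\Omega^{p-1}_H\longrightarrow\Omega^p_X|_H\longrightarrow\Omega^p_H\longrightarrow0,
\end{equation}
see \cite[Lemma~3.2, Cor.~3.3]{SVV}.

Let \(o\in X\) be a closed point with ideal \(\mm\). We write \(V=\mm/\mm^2\) and \(N=\dim V\).
After shrinking \(X\), we may assume that it is affine and that \(\mm\) is generated by \(N\) functions \(y_1,\dots,y_N\).
Note that \(\Omega^p_X/\mm\,\Omega^p_X=\Lambda^pV\).
A \emph{Koszul \(i\)-cocycle} in \(\Omega^p_X\) is a family of sections \(u_I\),
indexed by the \(i\)-element subsets of \(\{1,\dots,N\}\), such that
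\begin{equation}
  \label{eq:cocycle}
  \sum_{j\in J}\pm\,y_j\,u_{J\setminus j}=0
\end{equation}
for all subsets \(J\) of size \(i+1\), with the usual signs.

\begin{lemma}
  \label{thm:lefschetz}
  If \(i+p<N\), then the components of any Koszul \(i\)-cocycle in \(\Omega^p_X\) lie in \(\mm\,\Omega^p_X\).
\end{lemma}

\begin{proof}
  Let \(\bar u\in\Lambda^iV^*\otimes\Lambda^pV\) be the reduction of the cocycle modulo \(\mm\).
  We apply the exterior derivative to \eqref{eq:cocycle} and reduce modulo \(\mm\). This gives
  \begin{equation}
    \sum_{j\in J}\pm\,y_j\wedge\bar u_{J\setminus j}=0\in\Lambda^{p+1}V.
  \end{equation}
  In other words, \(\bar u\) is annihilated by the symplectic form \(\sum_j y_j^*\wedge y_j\)
  in the exterior algebra on the \(2N\)-dimensional space \(V^*\oplus V\).
  By the hard Lefschetz theorem for exterior algebras, multiplication by this form is injective in degrees less than \(N\).
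\end{proof}

Set \(U=X\setminus\{o\}\) and \(y_I=\prod_{j\in I}y_j\).
For \(i\ge1\), a Koszul \(i\)-cocycle \(u\) gives a \v Cech cocycle \((u_I/y_I)\)
for the cover of \(U\) by the sets \(\{y_j\ne0\}\), hence a class
\begin{equation}
  [u]\in H^{i-1}(U,\Omega^p_X).
\end{equation}
If \(i=\depth_o\Omega^p_X\), then the \(i\)-th Koszul cohomology is the socle of \(H^i_\mm(\Omega^p_X)\ne0\),
see \cite[Secs.~1.6, 3.5]{BH}.
In this case there is a cocycle \(u\) such that \([u]\) does not extend to \(X\).

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
  We may assume that \(\Omega^p_X\) is non-zero at \(o\).
  Being torsion-free, it has depth \(i\ge1\) there.
  Choose a Koszul \(i\)-cocycle \(u\) such that \([u]\) does not extend to \(X\).
  If the claim is false, then either \(i<p\), or \(i=p\) and \(2p<N\).
  We set \(s=0\) in the first case and \(s=1\) in the second. By Lemma~\ref{thm:lefschetz} we have
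  \begin{equation}
    u_I\in\mm^s\,\Omega^p_X\qquad\text{and}\qquad s+p>i
  \end{equation}
  in both cases.

  Let \(\pi\colon X'\to X\) be the blow-up of \(o\). We consider the torsion-free sheaf
  \begin{equation}
    \GG=\ker\bigl(\HH^0\DB^p_{X'}\to\HH^0\DB^p_E\bigr).
  \end{equation}
  On the \(j\)-th chart \(X'_j\) of the blow-up we can write \(y_l=y_jw_l\), so that \(dy_l=y_j\,dw_l+w_l\,dy_j\).
  Let \(j\in I\). On the intersection \(X'_I\) of the charts indexed by \(I\), the function \(y_I\) equals \(y_j^i\) up to a unit.
  Hence \(u_I/y_I\) extends to \(X'_I\) as a K\"ahler form
  \begin{equation}
    y_j^{\,s+p-i-1}\,(y_j\,\alpha+dy_j\wedge\beta).
  \end{equation}
  This form restricts to \(0\) on \(E\) and therefore defines a section of \(\GG\).
  Because \(\GG\) is torsion-free, these sections again form a \v Cech cocycle.

  Thus, \([u]\) extends to a class in \(H^{i-1}(X',\GG)\).
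  Its image in \(H^{i-1}(X',\DB^p_{X'})\) restricts to \(0\) in \(H^{i-1}(E,\DB^p_E)\).
  By \eqref{eq:triangle}, this image comes from \(H^{i-1}(X,\DB^p_X)=H^{i-1}(X,\Omega^p_X)\).
  So \([u]\) extends to \(X\), contrary to our choice.
\end{proof}

\begin{lemma}
  \label{thm:normal}
  Strict \(1\)-Du Bois varieties are normal.
\end{lemma}

\begin{proof}
  Normalization commutes with general hyperplane sections.
  If the claim is false, we can therefore find a strict \(1\)-Du Bois variety \(X\) with an isolated non-normal point \(o\).
  As \(X\) is seminormal, the conductor is a radical ideal of the normalization.
  The completed local ring at \(o\) is consequently of the form
  \begin{equation}
    \C\oplus\mm_1\oplus\dots\oplus\mm_r
  \end{equation}
  where the \(\mm_a\) are the maximal ideals of the normalized branches, and \(r\ge2\).

  Choose \(f\in\mm_1\setminus\mm_1^2\) and \(g\in\mm_2\setminus\mm_2^2\).
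  The form \(f\,dg\) is annihilated by \(\mm_a\) for \(a\ne1\).
  It is also annihilated by any \(h\in\mm_1\) because \(hg=0\) implies \(hf\,dg=-fg\,dh=0\).
  It is not zero since its derivative has non-zero image in \(\Lambda^2V\).
  Hence \(H^0_\mm(\Omega^1_X)\ne0\), which is impossible for a torsion-free sheaf.
\end{proof}

\begin{proposition}
  \label{thm:reflexive}
  If \(X\) is strict \(k\)-Du Bois with \(k\ge1\), then \(\Omega^p_X\) is reflexive for \(p\le k\).
\end{proposition}

\begin{proof}
  By Lemma~\ref{thm:normal} we may assume that \(X\) is normal, affine and irreducible and that \(p\ge1\).
  We use induction on \(\dim X\); there is nothing to show for curves.
  Let \(\mathcal C\) be the cokernel of the inclusion of \(\Omega^p_X\) into its double dual \(\Omega^{[p]}_X\).

  For a general hyperplane section \(H\), the sheaf \(\Omega^p_X|_H\) is reflexive by induction and \eqref{eq:hyperplane}.
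  It maps to the torsion-free sheaf \(\Omega^{[p]}_X|_H\), and this map is an isomorphism in codimension \(1\) on \(H\).
  It is therefore an isomorphism, so that \(\mathcal C|_H=0\).
  Hence \(\mathcal C\) has finite support, and its stalk at a point \(o\) of the support is \(H^1_\mm(\Omega^p_X)\).
  Such a point is singular and normal, which implies \(N\ge3\).
  Theorem~\ref{thm:depth} now gives \(\depth_o\Omega^p_X\ge2\), whence \(\mathcal C=0\).
\end{proof}

\section{The singular locus}
\label{sec:codim}

In this section, \(R\) denotes the completed local ring of a normal variety \(X\) of dimension \(n\ge2\)
at an isolated singular point.
We write \(\mm\) for its maximal ideal, \(U\) for its punctured spectrum and \(\Omega^p\) for the completion of \(\Omega^p_X\).
As before, \(V=\mm/\mm^2\) has dimension \(N\).

Let \(x_1,\dots,x_n\) be general linear combinations of generators of \(\mm\).
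They generate a reduction of \(\mm\) and span an \(n\)-dimensional subspace \(W\subset V\).
The domain \(R\) is finite over \(A=\C[[x_1,\dots,x_n]]\), whose maximal ideal we denote by \(\nn\).
Let \(K\subset L\) be the fields of fractions of \(A\) and \(R\). We have the trace map
\begin{equation}
  \tau\colon\Gamma(U,\Omega^n)\to A,\qquad
  \tau(h\,dx_1\wedge\dots\wedge dx_n)=\Tr_{L/K}(h).
\end{equation}

\begin{lemma}
  \label{thm:duality}
  Let \(M\) and \(M'\) be finitely generated \(R\)-modules of depth at least \(2\).
  Assume that they restrict to vector bundles on \(U\) and that these bundles admit a perfect pairing with values in \(\Omega^n|_U\).
  Then composition with \(\tau\) identifies \(M'\) with \(\Hom_A(M,A)\).
  Moreover, \(H^i_\mm(M)\) is Matlis dual to \(H^{n+1-i}_\mm(M')\) for \(2\le i\le n-1\).
\end{lemma}

\begin{proof}
  By duality for finite maps between regular schemes, the map \(M'\to\Hom_A(M,A)\) is an isomorphism
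  on the punctured spectrum of \(A\), where both modules are locally free.
  Since both have depth at least \(2\), it is an isomorphism.
  Dualizing a free resolution of \(M\) shows \(\Ext^j_A(M,A)\cong H^{j+1}_\mm(M')\) for \(1\le j\le n-2\).
  The last claim now follows from local duality.
\end{proof}

The substitution \(x_1=t\) and \(x_j=t\,s_j\) for \(j\ge2\) embeds \(K\) into the field \(\mathbb K\) of Puiseux series in \(t\)
over an algebraic closure of \(\C(s_2,\dots,s_n)\).
The order in \(t\) restricts to the \(\nn\)-adic order on \(A\).
For \(y\in L\) we write \(\ord y\) for the minimal order of the images of \(y\) under the \(K\)-embeddings \(L\to\mathbb K\).
We have \(\ord y\ge0\) for \(y\in R\). For \(y\in\mm\) we have \(\ord y\ge1\) because \(y\) is integral over the ideal \(\nn R\).
The next observation is in the spirit of the study of the fundamental class by Kunz--Waldi \cite{KW}.

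\begin{lemma}
  \label{thm:trace}
  Let \(g\in R\) and \(z_1,\dots,z_n\in\mm\). If \(g\in\mm\) or \(\ord z_1>1\), then
  \begin{equation*}
    \tau(g\,dz_1\wedge\dots\wedge dz_n)\in\nn.
  \end{equation*}
\end{lemma}

\begin{proof}
  The derivations \(\partial/\partial x_j\) of \(K\) are the restrictions of the derivations
  \begin{equation}
    \frac\partial{\partial t}-\frac1t\sum_{l\ge2}s_l\frac\partial{\partial s_l}
    \quad(j=1)\qquad\text{and}\qquad
    \frac1t\,\frac\partial{\partial s_j}\quad(j\ge2)
  \end{equation}
  of \(\mathbb K\). These lower the order by at most \(1\).
  Since derivations extend uniquely from \(K\) to \(L\), we get \(\ord(\partial z/\partial x_j)\ge\ord z-1\) for all \(z\in L\).
  Under either assumption, all conjugates of \(g\det(\partial z_l/\partial x_j)\) therefore have positive order, and so has their sum.
\end{proof}

Let \(C\subset V^*\) be the tangent cone of \(R\), with the reduced structure. It is of pure dimension \(n\).

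\begin{lemma}
  \label{thm:linear}
  If \(\mm\,\Omega^p=\nn\,\Omega^p\) for some \(1\le p\le n/2\), then \(C\) is a linear subspace.
\end{lemma}

\begin{proof}
  Write \(R\) as a quotient of a power series ring in \(N\) variables,
  and let \(Q\subset\Sym^2V\) be the space of the quadratic terms of all elements of the kernel.
  For \(q\in Q\) we have \(dq\in V\otimes V\), and
  \begin{equation}
    \mm\,\Omega^p/\mm^2\,\Omega^p=(V\otimes\Lambda^pV)\bigm/(dQ\wedge\Lambda^{p-1}V).
  \end{equation}
  Our assumption therefore implies
  \begin{equation}
    \label{eq:span}
    V\otimes\Lambda^pV=W\otimes\Lambda^pV+dQ\wedge\Lambda^{p-1}V.
  \end{equation}
  The multiplication map \(V\otimes\Lambda^pV\to\Lambda^{p+1}(V/W)\) is surjective
  and annihilates both terms on the right. Hence
  \begin{equation}
    \label{eq:small-codim}
    N-n\le p.
  \end{equation}

  We consider each \(q\in Q\) as a symmetric bilinear form on \(V^*\) and define
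  \begin{equation}
    T_v=\{\,w\in V^*\mid q(v,w)=0\text{ for all }q\in Q\,\}
  \end{equation}
  for \(v\in V^*\), as well as the closed cone
  \begin{equation}
    \Sigma=\{\,v\in V^*\mid\dim T_v\ge p\,\}.
  \end{equation}
  Suppose that some \(0\ne v\in\Sigma\) vanishes on \(W\).
  For \(0\ne\beta\in\Lambda^pT_v\), the non-zero functional \(v\otimes\beta\) would then annihilate the right-hand side of \eqref{eq:span}.
  So \(\Sigma\) meets a linear subspace of codimension \(n\) only in the origin, which shows \(\dim\Sigma\le n\).

  The quadrics in \(Q\) vanish on \(C\).
  Hence \(T_a\) contains the tangent space to \(C\) at any smooth point \(a\), and \(\dim T_a\ge n\) for all \(a\in C\) by semicontinuity.
  For \(a,b\in C\) we obtain from \eqref{eq:small-codim} that
  \begin{equation}
    \dim T_{a+b}\ge\dim(T_a\cap T_b)\ge2n-N\ge n-p\ge p.
  \end{equation}
  This means \(C+C\subset\Sigma\).
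  If \(C_1\) and \(C_2\) are components of \(C\), possibly equal, then the closure of \(C_1+C_2\)
  is irreducible and of dimension at most \(n\).
  As it contains both \(C_1\) and \(C_2\), it coincides with each of them.
  Thus, the cone \(C\) is closed under addition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In view of Lemma~\ref{thm:normal} and Proposition~\ref{thm:reflexive}, only the codimension bound remains.
  Assume that the singular locus has a component of codimension \(n\le2k\).
  By normality, \(n\ge2\).
  Cutting with general hyperplanes, we arrive at a strict \(k\)-Du Bois variety of dimension \(n\) with an isolated singular point.
  We use the notation introduced above for this point.
  By Theorem~\ref{thm:lci} it is not a hypersurface singularity, so that \(N\ge n+2\).

  Set \(p=\lfloor n/2\rfloor\) and \(p'=n-p\). We have \(1\le p\le p'\le k\) and \(2p'\le n+1<N\).
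  Theorem~\ref{thm:depth} gives
  \begin{equation}
    \depth\Omega^p\ge p+1\qquad\text{and}\qquad\depth\Omega^{p'}\ge p'+1.
  \end{equation}
  We apply Lemma~\ref{thm:duality} to the wedge product.
  For \(p+1\le i\le n-1\) we have \(n+1-i\le p'\), hence \(H^i_\mm(\Omega^p)=0\).
  It follows that \(\Omega^p\) has depth \(n\) and is free over \(A\), with dual \(\Omega^{p'}\).
  For any \(u\in\Omega^p\) we therefore have
  \begin{equation}
    \label{eq:test}
    u\in\nn\,\Omega^p\quad\Longleftrightarrow\quad\tau(u\wedge\Omega^{p'})\subset\nn.
  \end{equation}

  Together with Lemma~\ref{thm:trace}, this shows \(\mm\,\Omega^p=\nn\,\Omega^p\).
  By Lemma~\ref{thm:linear}, the cone \(C\) is a linear subspace of \(V^*\), which is proper since \(n<N\).
  So there is a \(z\in\mm\setminus\mm^2\) whose class vanishes on \(C\).
  This class is nilpotent in the associated graded ring of \(R\).
  In other words, \(z^a\in\mm^{a+1}\) for some \(a\ge1\), which implies \(\ord z>1\).

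  Choose \(z_2,\dots,z_p\in\mm\) such that \(u=dz\wedge dz_2\wedge\dots\wedge dz_p\) has non-zero image in \(\Lambda^pV\).
  Lemma~\ref{thm:trace} and \eqref{eq:test} give \(u\in\nn\,\Omega^p\subset\mm\,\Omega^p\). This is a contradiction.
\end{proof}

\section{Examples of higher order}
\label{sec:examples}

An irreducible variety \(X\) of dimension \(n\) is \emph{strict \(k\)-rational} if
the canonical map from \(\Omega^p_X\) to the shifted Grothendieck dual of \(\DB^{n-p}_X\)
is a quasi-isomorphism for \(p\le k\) \cite{FL}, \cite{SVV}.
Assume that \(X\) has a single singular point \(o\).
Let \(f\colon\tilde X\to X\) be a resolution that is an isomorphism away from \(o\) and
such that \(E=f^{-1}(o)_{\mathrm{red}}\) is a simple normal crossing divisor.
For \(k<n\), strict \(k\)-rationality then means that
\begin{equation}
  \label{eq:rational}
  \Omega^p_X\cong Rf_*\Omega^p_{\tilde X}(\log E)\qquad\text{for \(p\le k\),}
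\end{equation}
see \cite[Lemma~2.4]{SVV}. By \cite[Prop.~2.2]{SVV} we also have
\begin{equation}
  \label{eq:DB-isolated}
  \DB^p_X\cong Rf_*\bigl(\Omega^p_{\tilde X}(\log E)(-E)\bigr)
\end{equation}
for \(p\ge1\). For \(p=0\) the complex \(\DB^0_X\) is an extension of the skyscraper sheaf \(\C_o\) by the right-hand side.

We verify these conditions with the help of Bott's theorem \cite{Bott}.
For related calculations of the cotangent cohomology of Pl\"ucker algebras see Christophersen--Ilten \cite{CI}.

Label the Dynkin diagram of type \(E_6\) such that the nodes \(1,3,4,5,6\) form a chain and the node \(2\) is joined to \(4\).
Let \(k\in\{2,3,4\}\) and \(r=k+2\).
The nodes \(1,\dots,r\) define a simply connected group \(G\) of type \(A_4\), \(D_5\) or \(E_6\).
Let \(P\) be the maximal parabolic subgroup corresponding to the node \(r\), and let \(Y=G/P\).
We write \(\EE_\lambda\) for the irreducible homogeneous bundle on \(Y\) with highest weight \(\lambda\).
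Our convention is that for dominant \(\lambda\) its sections form the irreducible representation \(V_\lambda\).

The variety \(X_k\) is the cone over \(Y\) with respect to \(\OO(1)=\EE_{\omega_r}\).
This embedding is projectively normal.
Its ideal \(I\) is generated by the space of quadrics \(I_2\cong V_{\omega_1}\), which has dimension \(5\), \(10\) or \(27\).
The codimension of \(Y\) is \(3\), \(5\) or \(10\), so that \(X_k\) is not a local complete intersection.
We denote the conormal bundle of \(Y\) by \(\NN\) and set \(\EE=\NN(2)\).

\begin{lemma}
  \label{thm:bott}
  Let \(j\ge0\), and let \(s\) be an integer.
  \begin{enumerate}
  \item The map \(I\to\bigoplus_tH^0(Y,\NN(t))\) is surjective.
  \item We have \(H^i(Y,\Sym^j\EE\,(s))=0\) for \(0<i<2k\).
  \item If \(s>-2k\), then \(H^i(Y,\Sym^j\EE\,(s))=0\) for all \(i>0\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The bundle \(\EE\) is generated by \(I_2\).
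  An irreducible quotient \(\EE_\lambda\) of it therefore admits a non-zero equivariant map \(V_{\omega_1}\to H^0(Y,\EE_\lambda)\),
  whence \(\lambda=\omega_1\).
  The fibre of \(\EE_{\omega_1}\) is the standard representation of the factor \(SL_3\), \(SL_5\) or \(\mathit{Spin}_{10}\) of the Levi subgroup.
  Comparing ranks gives \(\EE=\EE_{\omega_1}\).
  Hence \(H^0(Y,\NN(t))\) vanishes for \(t\le1\) and is irreducible for \(t\ge2\).
  In the latter case \(I_t\) has non-zero image in it. This proves (1).

  The symmetric powers of the three standard representations contain only irreducible summands whose highest weight is a multiple of \(\omega_1\).
  Thus, \(\Sym^j\EE\) is a sum of bundles \(\EE_{a\omega_1+b\omega_r}\) with \(a\ge0\).
  We have \(b\ge0\) because \(\Sym^j\EE\) is globally generated.
  It is therefore enough to prove (2) and (3) for the bundles \(\EE_\lambda\) with \(\lambda=a\omega_1+s\omega_r\).

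  Let \(\rho\) be the sum of the fundamental weights.
  According to Bott, \(\EE_\lambda\) has no cohomology if \(\lambda+\rho\) is orthogonal to a root.
  Otherwise its cohomology is concentrated in one degree, the number of positive roots that pair negatively with \(\lambda+\rho\).

  The nodes \(2,\dots,r\) form a diagram of type \(D_{k+1}\) in which \(r\) corresponds to the vector representation.
  This root system has \(2k\) positive roots \(\alpha\) that involve the \(r\)-th simple root, each time with coefficient \(1\).
  Their heights are \(1,\dots,k,k,\dots,2k-1\), and
  \begin{equation}
    \langle\lambda+\rho,\alpha^\vee\rangle=s+\operatorname{ht}\alpha.
  \end{equation}
  For \(s\ge0\) the weight \(\lambda\) is dominant.
  For \(-2k<s<0\) one of these pairings vanishes, and for \(s\le-2k\) all \(2k\) of them are negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
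  Let \(V=H^0(Y,\OO(1))\), and let \(\JJ\) be the cokernel of \(\NN\to V\otimes\OO(-1)\).
  The blow-up \(f\colon\tilde X\to X_k\) of the vertex is the total space of \(\OO(-1)\),
  and \(\Omega^1_{\tilde X}(\log E)\) is the pull-back of \(\JJ\). Hence
  \begin{equation}
    \label{eq:cone}
    R^if_*\Omega^p_{\tilde X}(\log E)=\bigoplus_{t\ge0}H^i(Y,\Lambda^p\JJ(t)).
  \end{equation}
  Twisting by \(-E\) removes the term \(t=0\).
  The bundle \(\Lambda^p\JJ\) has a Koszul resolution
  \begin{equation}
    0\longrightarrow\mathcal K_p\longrightarrow\dots\longrightarrow\mathcal K_0\longrightarrow\Lambda^p\JJ\longrightarrow0
  \end{equation}
  with \(\mathcal K_j=\Lambda^{p-j}V\otimes\Sym^j\EE\,(-p-j)\).

  Let \(p\le k\).
  By Lemma~\ref{thm:bott}(2), all twists of \(\mathcal K_j\) have vanishing \(H^j\) for \(j\ge1\) and vanishing \(H^{j-1}\) for \(j\ge2\).
  The sequence
  \begin{equation}
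    \bigoplus_tH^0(\mathcal K_1(t))\longrightarrow\bigoplus_tH^0(\mathcal K_0(t))
    \longrightarrow\bigoplus_tH^0(\Lambda^p\JJ(t))\longrightarrow0
  \end{equation}
  is therefore exact.
  Its second term is the free \(\OO(X_k)\)-module on \(\Lambda^pV\).
  By Lemma~\ref{thm:bott}(1), the image of the first term is the submodule generated by \(dI\wedge\Lambda^{p-1}V\).
  Hence the third term is the module of K\"ahler \(p\)-forms on \(X_k\). In particular, it lives in degrees \(t\ge p\).

  Lemma~\ref{thm:bott}(3) shows that no \(\mathcal K_j(t)\) has higher cohomology if \(t-2p>-2k\).
  The same then holds for \(\Lambda^p\JJ(t)\).
  This applies if \(p\le k\) and \(t\ge1\), and also if \(p\le k-1\) and \(t\ge0\).
  Comparing \eqref{eq:cone} with \eqref{eq:DB-isolated} and \eqref{eq:rational}, we obtain both claims.
\end{proof}

\section{The rational case}
\label{sec:rational}

For strict \(k\)-rational singularities the estimate from Section~\ref{sec:depth} improves by one.

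\begin{lemma}
  \label{thm:depth-rational}
  Let \(X\) be strict \(k\)-rational of dimension greater than \(k\),
  and let \(o\in X\) be an isolated singular point of embedding dimension \(N\).
  If \(1\le p\le k\) and \(2p+1<N\), then \(\depth_o\Omega^p_X\ge p+2\).
\end{lemma}

\begin{proof}
  We use the notation of Section~\ref{sec:depth} and assume \(i=\depth_o\Omega^p_X\le p+1\).
  Let \(u\) be a Koszul \(i\)-cocycle such that \([u]\) does not extend to \(X\).
  By Lemma~\ref{thm:lefschetz}, its components lie in \(\mm\,\Omega^p_X\).

  Choose the resolution \(f\) in \eqref{eq:rational} such that it factors through the blow-up \(X'\) of \(o\).
  Over the chart \(X'_j\), the zero set of \(y_j\) is \(E\).
  Hence each \(dy_l=y_j(dw_l+w_l\,dy_j/y_j)\) is \(y_j\) times a logarithmic form.
  Since \(i\le p+1\), it follows that \(u_I/y_I\) extends to a section of \(\Omega^p_{\tilde X}(\log E)\) over the preimage of \(X'_I\).
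  So \([u]\) extends to a class in \(H^{i-1}(\tilde X,\Omega^p_{\tilde X}(\log E))=H^{i-1}(X,\Omega^p_X)\), which is a contradiction.
\end{proof}

In odd dimension there are no forms of middle degree.
The grading provides a replacement, namely the kernel of the contraction with the Euler vector field.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
  For \(k=0\) the claim holds because rational singularities are normal. Let \(k\ge1\).
  By \cite[Cor.~C]{SVV} and Theorem~\ref{thm:main}, the variety \(X\) is normal, and we only have to exclude the dimension \(n=2k+1\).
  We use the notation of Section~\ref{sec:codim} for the vertex.
  As \(N>2k+1\), normality and Lemma~\ref{thm:depth-rational} give
  \begin{equation}
    \label{eq:depth-all}
    \depth\Omega^p\ge p+2\qquad\text{for \(0\le p\le k\).}
  \end{equation}

  Let \(\iota\) be the contraction with the Euler vector field.
  The operator \(d\iota+\iota d\) multiplies a homogeneous form by its weight. Hence the sequence
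  \begin{equation}
    \cdots\overset\iota\longrightarrow\Omega^2\overset\iota\longrightarrow\Omega^1
    \overset\iota\longrightarrow R\longrightarrow\C\longrightarrow0
  \end{equation}
  is exact. We set \(Z_p=\iota\,\Omega^{p+1}\subset\mm\,\Omega^p\), so that \(Z_0=\mm\).
  From \eqref{eq:depth-all} and the exact sequences \(0\to Z_p\to\Omega^p\to Z_{p-1}\to0\)
  we find by induction that \(Z=Z_k\) satisfies
  \begin{equation}
    \label{eq:cohomology-Z}
    H^i_\mm(Z)=0\quad\text{for \(i\le k\)}\qquad\text{and}\qquad H^{k+1}_\mm(Z)=\C.
  \end{equation}

  The Euler field has no zero on \(U\).
  There \(Z\) is the \(k\)-th exterior power of the bundle \(Z_1\) of rank \(2k\), and the formula
  \begin{equation}
    (\iota a,v)\mapsto a\wedge v
  \end{equation}
  defines a perfect pairing of \(Z\) with itself, with values in \(\Omega^n|_U\).
  By Lemma~\ref{thm:duality} we have \(Z\cong\Hom_A(Z,A)\), and \(H^i_\mm(Z)=0\) for \(k+2\le i\le n-1\).
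  For \(a\in\Omega^{k+1}\) and \(v\in Z\) the form \(a\wedge v\) lies in \(\mm\,\Omega^n\).
  Lemma~\ref{thm:trace} thus shows that every \(A\)-linear map \(Z\to A\) takes values in \(\nn\).
  In particular, \(Z\) has no free summand over \(A\).

  By \eqref{eq:cohomology-Z} and local duality, \(Z\) has projective dimension \(k\) over \(A\).
  Moreover, \(\Ext^j_A(Z,A)\) vanishes for \(0<j<k\) and equals \(\C\) for \(j=k\).
  Dualizing a free resolution of \(Z\), we see that \(\Hom_A(Z,A)\cong Z\) is the sum of a free module
  and the \((k+1)\)-st syzygy module in the Koszul resolution of \(\C\).
  The free summand is zero, so that \(Z\) has rank \(\binom{2k}k\) over \(A\).
  But this is also its rank over \(R\). Hence \(L=K\) and \(R=A\), although the vertex is singular.
\end{proof}

\end{document}
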